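\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\func}{\mathfrak{F}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\sdist}{\tilde{\mathrm{d}}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
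\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimizing movements of partitions: a short proof]{A short proof of the existence of minimizing movements for forced anisotropic mean curvature flow of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bellettini, Chambolle and Kholmatov on the existence and time continuity of generalized minimizing movements for bounded partitions with anisotropies, mobilities and driving forces. The proof rests on one density estimate, for the sum of perimeter and dissipation, and is the same for any number of phases. It also gives more: no relation between the anisotropies is needed, and the H\"older exponent is always $\frac12$ rather than $\frac1{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

The grains of a polycrystal change shape so as to lower the energy stored in their common boundaries. For a single interface, the usual model is the forced anisotropic mean curvature flow
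\[
\beta(\nu)V=-\kappa_\phi-H,
\]
where $V$ is the velocity along the normal $\nu$, $\kappa_\phi$ is the curvature associated with a surface tension $\phi$, $\beta$ is a kinetic coefficient and $H$ is a driving force. With three or more grains the interfaces meet at junctions and the topology changes along the flow, so a global solution has to be a weak one.

Weak multiphase flows have been obtained as Brakke flows \cite{KT} and as limits of thresholding \cite{LO}. We are concerned with the implicit time discretization of Almgren--Taylor--Wang \cite{ATW} and Luckhaus--Sturzenhecker \cite{LS}, proposed for partitions by De Giorgi \cite{DG}. It was studied by Caraballo \cite{Car}, by Bellettini and Kholmatov \cite{BK} in the Euclidean case, and by Bellettini, Chambolle and Kholmatov \cite{BCK} in the following setting (see Section \ref{sec:notation} for the notation).

Fix $N\ge1$, norms $\phi_j$ (anisotropies) and $\psi_j$ (mobilities) on $\R^n$, and functions $H_j$ (driving forces), $j=1,\dots,N+1$. For bounded partitions $\cA,\cE\in\P_b(N+1)$ and $\lambda\ge1$ let
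\[
\func(\cA,\cE,\lambda):=\sum_{j=1}^{N+1}\Big(P_{\phi_j}(A_j)+\int_{A_j}H_j\,dx+\lambda\int_{A_j\Delta E_j}\dist_{\psi_j}(x,\p E_j)\,dx\Big).
\]

\begin{definition}[\textbf{Generalized minimizing movement}]
A discrete flow from $\cG\in\P_b(N+1)$ is a family $\cL(\lambda,k)$, $\lambda\ge1$, $k\in\N_0$, such that $\cL(\lambda,0)=\cG$ and $\cL(\lambda,k+1)$ minimizes $\func(\cdot,\cL(\lambda,k),\lambda)$ in $\P_b(N+1)$. The set $GMM(\func,\cG)$ consists of the maps $\cM:[0,+\infty)\to\P_b(N+1)$ such that, for some discrete flow and some sequence $\lambda_h\to+\infty$,
\begin{equation}\label{eq:GMM}
|\cL(\lambda_h,[\lambda_ht])\Delta\cM(t)|\to0\qquad\text{for every }t\ge0.
\end{equation}
\end{definition}

Choose $0<a\le b$ such that all the norms $\phi_j,\psi_j$ lie between $a|\cdot|$ and $b|\cdot|$. On the forces we assume that, for some $R\ge0$ and all $j$,
\begin{equation}\label{eq:H}
H_j\in L^n_\loc(\R^n),\qquad H_{N+1}\in L^1(\R^n),\qquad H_j\ge H_{N+1}\ \text{ a.e. outside }B_R(0).
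\end{equation}
Here $B_0(0)=\emptyset$, and one can take $R=0$ when there is no forcing. We set $f:=\max_{i,j}|H_i-H_j|$.

\begin{theorem}\label{teo:main}
Assume \eqref{eq:H}. Given $\cG\in\P_b(N+1)$, let $D$ be the closed convex hull of $G_1\cup\dots\cup G_N\cup B_R(0)$, and let
\[
\Theta:=\sum_{j=1}^{N+1}P_{\phi_j}(G_j)+\int_Df\,dx.
\]
\begin{itemize}
\item[(a)] $GMM(\func,\cG)$ is nonempty. More precisely, discrete flows from $\cG$ exist, and for each of them every diverging sequence has a subsequence along which \eqref{eq:GMM} holds for some $\cM$.
\item[(b)] Every $\cM\in GMM(\func,\cG)$ satisfies $\bigcup_{j=1}^NM_j(t)\subseteq D$ for $t\ge0$, and
\begin{equation}\label{eq:holder}
|\cM(t)\Delta\cM(s)|\le{\rm C}\,\Theta\,|t-s|^{1/2},\qquad s,t>0,
\end{equation}
where ${\rm C}$ depends only on $n$, $a$ and $b$.
\item[(c)] If $|\overline{G_j}\setminus G_j|=0$ for $j=1,\dots,N+1$, then \eqref{eq:holder} holds for all $s,t\ge0$.
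\end{itemize}
\end{theorem}

This contains the main theorem of \cite{BCK}, namely Theorem 1.2 there. In that theorem the forces belong to $L^p_\loc$ with $p>n$. For $N\ge2$ it also requires the differences $\phi_i-\phi_j$ to be small, and it gives the exponent $\frac1{n+1}$. The exponent $\frac12$ is obtained in \cite{BCK} by two further arguments, one for $N=1$ and one for equal anisotropies and equal mobilities without forcing.

All these proofs, like ours, bound the volume of a thin neighbourhood of the interfaces at each time step, and then sum over the steps as in \cite{ATW,LS}. In \cite{BK,BCK} the bound comes from a lower density estimate for \emph{each} phase. This is proved by handing a small piece of the phase to each of its neighbours in turn, and it is here that the anisotropies must be close. To reach the exponent $\frac12$, the estimate is needed up to radii of order $\lambda^{-1/2}$. For two phases one gets there by first bounding the displacement in one step in $L^\infty$; see \cite{LS,BCK} and, for recent accounts, \cite{Jul,DGS}. As explained in \cite[Section 4.1]{BCK}, that argument does not extend to partitions, since a distant phase might appear at a junction.

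We use neither of these two estimates. It is enough to control the \emph{union} of the interfaces, and for this a single competitor suffices: fill a ball with the phase that already occupies most of it. If that phase was present in the ball at the previous step, filling is cheap up to radii of order $\lambda^{-1/2}$. If it was absent, a definite amount of dissipation has been spent in the ball. Hence perimeter \emph{plus} dissipation obeys a lower density bound (Lemma \ref{lem:key}). The extra term does no harm, because the dissipation is summable in time.

Filling a ball and integrating a differential inequality is a classical device. It is used in \cite{LS}, and our competitor is the one used for the upper density estimates in \cite{BK,BCK}. Elimination results for partitions are due to White \cite{Whi} and Leonardi \cite{Leo}, among others, and a density bound for a discontinuity set as a whole goes back to De Giorgi--Carriero--Leaci \cite{DCL}. The ingredient that we have not found in earlier work on this scheme is the alternative just described, which replaces the $L^\infty$-bound.

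Theorem \ref{teo:main} already includes the H\"older estimate and the confinement in the second result of \cite{BCK}, Theorem 1.3 there. For completeness we also give a brief proof of its comparison statement, which involves the two-phase functional
\[
\func_2(F,S,\lambda):=P_\phi(F)+\lambda\int_{F\Delta S}\dist_\psi(x,\p S)\,dx.
\]

\begin{theorem}[{\cite{BCK}}]\label{teo:comparison}
Let $\phi_j=\phi$, $\psi_j=\psi$ and $H_j=0$ for all $j$, and let $\cM\in GMM(\func,\cG)$. Let $S\subseteq G_i$ have finite perimeter, with $S^c$ bounded if $i=N+1$. Then some $L\in GMM(\func_2,S)$ satisfies $L(t)\subseteq M_i(t)$ for all $t\ge0$.
\end{theorem}

Section \ref{sec:notation} contains standard material, including the existence of discrete flows. The density estimate is proved in Section \ref{sec:density}, and Theorem \ref{teo:main} in Section \ref{sec:existence}. Section \ref{sec:comparison}, which is not needed for the main theorem, proves Theorem \ref{teo:comparison}. No result of \cite{BK,BCK} is used.

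\section{Notation and preliminaries}\label{sec:notation}

We write $B_r(x)$ for the open Euclidean ball, $\omega_n:=|B_1(0)|$, $E^c:=\R^n\setminus E$, and $[t]$ for the integer part of $t$. For a norm $\psi$ we set $\dist_\psi(x,E):=\inf_{y\in E}\psi(x-y)$, which is $+\infty$ if $E=\emptyset$. The subscript is dropped for the Euclidean norm.

Each phase is represented by its points of density one, so inclusions may be checked up to null sets. The boundary $\p E$ is the closed set of those $x$ such that every ball centred at $x$ meets both $E$ and $E^c$ in positive measure. Its complement is the union of two disjoint open sets, one essentially contained in $E$ and the other in $E^c$. Hence, for a connected open set $U$,
\begin{equation}\label{eq:boundary}
U\cap\p E=\emptyset\quad\Longleftrightarrow\quad|U\cap E|=0\ \text{ or }\ |U\setminus E|=0.
\end{equation}

For a set $E$ of finite perimeter, a norm $\phi$ and a Borel set $U$, let
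\[
P_\phi(E,U):=\int_{U\cap\p^*E}\phi(\nu_E)\,d\cH^{n-1}=P_\phi(E^c,U),\qquad P_\phi(E):=P_\phi(E,\R^n),
\]
where $\p^*E$ is the reduced boundary and $\nu_E$ the outer normal. In the Euclidean case we write $P$. Besides $BV$-compactness and the $L^1$-lower semicontinuity of $P_\phi$, we use the following standard facts \cite{AFP,Mag}.

\begin{itemize}
\item[(P1)] If $0<|E|<\infty$, then $P(E)\ge n\omega_n^{1/n}|E|^{\frac{n-1}n}$. Moreover, there is a dimensional constant $c_n$ such that $|E\cap B|\le c_n\rho\,P(E,B)$ whenever $B$ is a ball of radius $\rho$ and $|E\cap B|\le\frac12|B|$.

\item[(P2)] Let $B_\rho:=B_\rho(x)$. For a.e. $\rho>0$ one has $\frac d{d\rho}|E\cap B_\rho|=\cH^{n-1}(E\cap\p B_\rho)$ and
\begin{align*}
P(E\cap B_\rho)&=P(E,B_\rho)+\cH^{n-1}(E\cap\p B_\rho),\\
P_\phi(E\setminus B_\rho)&=P_\phi(E)-P_\phi(E,B_\rho)+\int_{E\cap\p B_\rho}\phi(\nu_{B_\rho})\,d\cH^{n-1}.
\end{align*}

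\item[(P3)] If $E$ is bounded and $K$ is closed and convex, then $P_\phi(E\cap K)\le P_\phi(E)$.
\end{itemize}
We recall the reason for (P3). Let $K=\{x\cdot e\le t\}$ with $|e|=1$. For a.e. $t$ the divergence theorem gives $\cH^{n-1}(E\cap\p K)\,e=\int_{\p^*E\setminus K}\nu_E\,d\cH^{n-1}$, and Jensen's inequality gives (P3). The general case follows by iteration and lower semicontinuity.

\subsection{Bounded partitions}
The elements of $\P_b(N+1)$ are the tuples $\cA=(A_1,\dots,A_{N+1})$ of disjoint, possibly empty, sets of finite perimeter that cover almost all of $\R^n$, with $A_1,\dots,A_N$ bounded. With $j$ ranging over $1,\dots,N+1$, we put
\begin{gather*}
|\cA\Delta\cE|:=\sum_j|A_j\Delta E_j|,\qquad\p\cA:=\bigcup_j\p A_j,\qquad\Upsilon(\cA):=\sum_j\int_{A_j}H_j\,dx,\\
\Per_\Phi(\cA,U):=\sum_jP_{\phi_j}(A_j,U),\qquad\sigma(\cA,\cE,U):=\sum_j\int_{U\cap(A_j\Delta E_j)}\dist_{\psi_j}(x,\p E_j)\,dx,
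\end{gather*}
and omit $U$ when $U=\R^n$. Thus $\func(\cA,\cE,\lambda)=\Per_\Phi(\cA)+\Upsilon(\cA)+\lambda\sigma(\cA,\cE)$, and we call $\sigma$ the dissipation. Note that
\begin{equation}\label{eq:force}
|\Upsilon(\cA)-\Upsilon(\cA')|\le\int_Wf\,dx\qquad\text{if $\cA$ and $\cA'$ agree outside $W$.}
\end{equation}

From now on $\cG$ and $D$ are as in Theorem \ref{teo:main}, and $\P_D$ is the set of $\cA\in\P_b(N+1)$ with $A_1,\dots,A_N\subseteq D$. For such $\cA$ we have $\p\cA\subseteq D$. The sublevel sets of $\Per_\Phi$ in $\P_D$ are compact for the distance $|\cA\Delta\cE|$. The next lemma is proved by the same truncation as in \cite{BK,BCK}.

\begin{lemma}[\textbf{Existence of minimizers}]\label{lem:min}
If $\cE\in\P_D$ and $\lambda\ge1$, then $\func(\cdot,\cE,\lambda)$ has a minimizer in $\P_b(N+1)$, and every minimizer belongs to $\P_D$.
\end{lemma}

\begin{proof}
Let $\func(\cA,\cE,\lambda)$ be finite, as it is for $\cA=\cE$, and set
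\[
\cA':=(A_1\cap D,\dots,A_N\cap D,A_{N+1}\cup D^c)\in\P_D.
\]
Applying (P3) to $A_1,\dots,A_N$ and $A_{N+1}^c$ gives $\Per_\Phi(\cA')\le\Per_\Phi(\cA)$, and \eqref{eq:H} gives $\Upsilon(\cA')\le\Upsilon(\cA)$. Also $\sigma(\cA',\cE)=\sigma(\cA,\cE,D)$. Since $\dist(\cdot,\p\cE)>0$ outside $D$, this is strictly less than $\sigma(\cA,\cE)$ unless $\cA\in\P_D$. So it suffices to minimize over $\P_D$. There $\Upsilon$ is bounded and continuous by \eqref{eq:force}, and $\sigma(\cdot,\cE)$ is nonnegative and lower semicontinuous by Fatou's lemma. The direct method applies.
\end{proof}

\section{A density estimate for minimizers}\label{sec:density}

Fix $\eps=\eps(n,a,b)>0$ so small that
\begin{equation}\label{eq:eps}
\frac{2c_n\eps}a<\omega_n\Big(\frac a{6b}\Big)^n,\qquad\eps<\frac{a\omega_n}2,\qquad(16b\,\omega_n^{1/n}+1)\,\eps\le\frac{an\omega_n^{1/n}}2.
\end{equation}
By the absolute continuity of the integral of $f^n$ on a bounded neighbourhood of $D$, there is $r_0>0$ such that $\|f\|_{L^n(B_{2r_0}(x))}\le\eps$ whenever $\dist(x,D)\le r_0$. We set $\lambda_0:=\max\{1,\eps/r_0^2\}$, and denote the $r$-neighbourhood of the interfaces by
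\[
T_r(\cA):=\{x\in\R^n:\ \dist(x,\p\cA)<r\}.
\]

\begin{lemma}[\textbf{Density of perimeter plus dissipation}]\label{lem:key}
Let $\cE\in\P_D$ and $\lambda\ge\lambda_0$, and let $\cA$ minimize $\func(\cdot,\cE,\lambda)$. Given $0<r\le\sqrt{\eps/\lambda}$, consider the finite measure
\[
\mu(U):=r\,\Per_\Phi(\cA,U)+\frac1r\,\sigma(\cA,\cE,U).
\]
Then $\mu(B_{2r}(x))>\eps r^n$ for every $x\in T_r(\cA)$. Consequently
\begin{equation}\label{eq:tube}
|T_r(\cA)|\le\frac{2^n\omega_n}\eps\Big(r\,\Per_\Phi(\cA)+\frac1r\,\sigma(\cA,\cE)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion implies the second, since by Fubini's theorem
\[
\eps r^n|T_r(\cA)|\le\int_{\R^n}\mu(B_{2r}(x))\,dx=\omega_n(2r)^n\mu(\R^n).
\]
To prove it, let $x\in T_r(\cA)$, write $B_\rho:=B_\rho(x)$, and suppose that $\mu(B_{2r})\le\eps r^n$. As $\p\cA\subseteq D$ and $r\le r_0$, we have $\|f\|_{L^n(B_{2r})}\le\eps$. Choose $j$ for which $|A_j\cap B_{2r}|$ is largest, and set
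\[
m(\rho):=|B_\rho\setminus A_j|.
\]
Since $B_r$ meets $\p\cA$, no phase fills $B_r$, and so $m(r)>0$.

\smallskip
{\it Step 1: The phase $j$ almost fills the ball.} Every other phase occupies at most half of $B_{2r}$. By (P1) and \eqref{eq:eps},
\begin{equation}\label{eq:small}
m(2r)\le2c_nr\sum_{i\ne j}P(A_i,B_{2r})\le\frac{2c_n}a\,\mu(B_{2r})<\omega_n\Big(\frac a{6b}\Big)^nr^n.
\end{equation}
In particular $|A_j\cap B_r|\ge\frac12\omega_nr^n$.

\smallskip
{\it Step 2: The phase $j$ was present in the ball at the previous step.} Suppose that $|E_j\cap B_{2r}|=0$. Then $A_j\cap B_r\subseteq A_j\Delta E_j$, and $\dist_{\psi_j}(\cdot,\p E_j)\ge ar$ on $B_r$. Therefore
\[
\mu(B_{2r})\ge a\,|A_j\cap B_r|\ge\tfrac12a\omega_nr^n>\eps r^n,
\]
contrary to our assumption. Hence $|E_j\cap B_{2r}|>0$.

If now $i\ne j$ and $|E_i\cap B_{2r}|>0$, then by \eqref{eq:boundary} both $\p E_i$ and $\p E_j$ meet $B_{2r}$. For every such $i$ it follows that
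\begin{equation}\label{eq:cheap}
\dist_{\psi_i}(\cdot,\p E_i)+\dist_{\psi_j}(\cdot,\p E_j)\le8br\qquad\text{in }B_{2r}.
\end{equation}

\smallskip
{\it Step 3: Filling the ball.} For $\rho\in(r,2r)$ define $\cA'\in\P_b(N+1)$ by
\[
A_j':=A_j\cup B_\rho,\qquad A_i':=A_i\setminus B_\rho\quad(i\ne j).
\]
It differs from $\cA$ only on the set $W:=B_\rho\setminus A_j$, of measure $m(\rho)$. By \eqref{eq:cheap},
\begin{align*}
\sigma(\cA',\cE)-\sigma(\cA,\cE)&\le\sigma(\cA',\cE,W)\\
&=\sum_{i\ne j}\int_{W\cap E_i}\big(\dist_{\psi_i}(y,\p E_i)+\dist_{\psi_j}(y,\p E_j)\big)\,dy\le8br\,m(\rho).
\end{align*}
Applying (P2) to $A_j^c$ and to the sets $A_i$, $i\ne j$, we get for a.e. $\rho$
\[
\Per_\Phi(\cA')-\Per_\Phi(\cA)\le-\Per_\Phi(\cA,B_\rho)+2b\,m'(\rho).
\]
These two inequalities, \eqref{eq:force} and the minimality of $\cA$ give
\[
a\,P(A_j,B_\rho)\le\Per_\Phi(\cA,B_\rho)\le2b\,m'(\rho)+8b\lambda r\,m(\rho)+\int_Wf\,dy.
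\]
On the left we use $P(A_j,B_\rho)=P(W)-m'(\rho)$ and the isoperimetric inequality. On the right we use $m^{1/n}\le2r\omega_n^{1/n}$, $\lambda r^2\le\eps$ and H\"older's inequality. The result is
\[
an\omega_n^{1/n}m^{\frac{n-1}n}\le3b\,m'+(16b\,\omega_n^{1/n}+1)\,\eps\,m^{\frac{n-1}n}\qquad\text{a.e. in }(r,2r).
\]
By \eqref{eq:eps} the last term is at most half of the left-hand side. Since $m$ is Lipschitz and positive on $[r,2r]$, we obtain $(m^{1/n})'\ge\frac a{6b}\omega_n^{1/n}$ a.e. there. Thus $m(2r)\ge\omega_n(\frac a{6b})^nr^n$, which contradicts \eqref{eq:small}.
\end{proof}

\section{Existence and H\"older continuity of GMM}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Lemma \ref{lem:min}, discrete flows from $\cG$ exist and stay in $\P_D$. Take any of them, and write $\cL_k:=\cL(\lambda,k)$ and $\sigma_k:=\sigma(\cL_k,\cL_{k-1})$.

\smallskip
{\it Step 1: Energy bound.} Sum the inequalities $\func(\cL_q,\cL_{q-1},\lambda)\le\func(\cL_{q-1},\cL_{q-1},\lambda)$ over $q=1,\dots,k$ and use \eqref{eq:force} with $W=D$. This gives
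\begin{equation}\label{eq:energy}
\Per_\Phi(\cL_k)+\lambda\sum_{q=1}^k\sigma_q\le\Per_\Phi(\cG)+\Upsilon(\cG)-\Upsilon(\cL_k)\le\Theta.
\end{equation}

\smallskip
{\it Step 2: Discrete H\"older estimate.} A point lies in at most two of the sets $A_j'\Delta A_j$, and outside $T_r(\cA)$ we have $\dist_{\psi_j}(\cdot,\p A_j)\ge ar$ for all $j$. Hence, for any two bounded partitions and any $r>0$,
\begin{equation}\label{eq:cheb}
|\cA'\Delta\cA|\le2|T_r(\cA)|+\frac1{ar}\,\sigma(\cA',\cA).
\end{equation}
Let $\lambda\ge\lambda_0$, $1\le k<l$ and $0<r\le\sqrt{\eps/\lambda}$, and put $c:=2^{n+1}\omega_n/\eps$. From \eqref{eq:cheb}, \eqref{eq:tube} and \eqref{eq:energy},
\[
|\cL_l\Delta\cL_k|\le\sum_{q=k}^{l-1}\Big(c\,r\,\Per_\Phi(\cL_q)+\frac{c\,\sigma_q}r+\frac{\sigma_{q+1}}{ar}\Big)\le\Theta\Big(c\,(l-k)\,r+\frac{c+1/a}{\lambda r}\Big).
\]
The admissible choice $r=\sqrt{\eps/(\lambda(l-k))}$ yields, with ${\rm C}:=c\,\eps^{1/2}+(c+1/a)\,\eps^{-1/2}$,
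\begin{equation}\label{eq:discrete}
|\cL_l\Delta\cL_k|\le{\rm C}\,\Theta\,\Big(\frac{l-k}\lambda\Big)^{1/2}.
\end{equation}

\smallskip
{\it Step 3: Passage to the limit.} By \eqref{eq:discrete}, for $s,t>0$ and $\lambda\ge\max\{\lambda_0,1/s,1/t\}$,
\begin{equation}\label{eq:equi}
|\cL(\lambda,[\lambda t])\Delta\cL(\lambda,[\lambda s])|\le{\rm C}\,\Theta\,\big(|t-s|+\lambda^{-1}\big)^{1/2}.
\end{equation}
By \eqref{eq:energy} the discrete flow takes values in the compact set $\{\cA\in\P_D:\Per_\Phi(\cA)\le\Theta\}$. So any diverging sequence has a subsequence $\{\lambda_h\}$ such that $\cL(\lambda_h,[\lambda_ht])$ converges for all rational $t>0$. By \eqref{eq:equi} it is then a Cauchy sequence for every $t>0$, and at $t=0$ it is constant. This proves (a). For any $\cM\in GMM(\func,\cG)$, assertion (b) follows from \eqref{eq:equi} and the closedness of $\P_D$.

\smallskip
{\it Step 4: The initial time.} A point of $\p\cG$ lies in the closures of at least two phases and belongs to at most one phase. Thus $\p\cG\subseteq\bigcup_j(\overline{G_j}\setminus G_j)$. Under the assumption in (c), $\p\cG$ is therefore a compact null set, and $|T_r(\cG)|\to0$ as $r\to0$. For $t>0$ and large $\lambda$, \eqref{eq:discrete}, \eqref{eq:cheb} and \eqref{eq:energy} give
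\[
|\cL_{[\lambda t]}\Delta\cG|\le|\cL_{[\lambda t]}\Delta\cL_1|+|\cL_1\Delta\cG|\le{\rm C}\,\Theta\,t^{1/2}+2|T_r(\cG)|+\frac\Theta{a\lambda r}.
\]
Letting $\lambda=\lambda_h\to+\infty$ and then $r\to0$ proves (c).
\end{proof}

\begin{remark}
The assumption in (c) is the one in \cite[Theorem 4.1]{BCK}. It must include the unbounded phase even when $N=1$, and the last sentence of \cite[Theorem 4.2]{BCK} should be read in this way. Indeed, let $n\ge2$, let the forces vanish, and let $G_1$ agree a.e. with a compact nowhere dense set of positive measure and finite perimeter. Then $|\overline{G_1}\setminus G_1|=0$, but $G_1\subseteq\p G_1$. Removing $G_1$ costs no dissipation, so it disappears in the first step.
\end{remark}

\section{Comparison with the two-phase flow}\label{sec:comparison}

Here $\phi_j=\phi$, $\psi_j=\psi$ and $H_j=0$ for all $j$. The functional $\func_2(\cdot,S,\lambda)$ is minimized among bounded sets if $S$ is bounded, and among sets with bounded complement if $S^c$ is bounded. Up to a factor $2$ it is $\func$ with $N=1$, so Lemma \ref{lem:min} and Theorem \ref{teo:main} apply to it. The next lemma uses the competitors of \cite[Theorem 5.2]{BCK}, but requires neither strict inclusions nor minimal minimizers.

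\begin{lemma}\label{lem:comparison}
Let $\cA$ minimize $\func(\cdot,\cE,\lambda)$, and let $S\subseteq E_i$ have finite perimeter, with $S^c$ bounded if $i=N+1$. If $F$ minimizes $\func_2(\cdot,S,\lambda)$, then so does $F\cap A_i$.
\end{lemma}

\begin{proof}
A set with empty boundary cannot change in a minimization step. We may therefore assume $S\ne\emptyset$ and $E_i\ne\R^n$, and ignore the indices $j$ with $E_j=\emptyset$. Define $\cA'\in\P_b(N+1)$ by $A_i':=A_i\cup F$ and $A_j':=A_j\setminus F$ for $j\ne i$. It differs from $\cA$ on the bounded set $W:=F\setminus A_i$.

Let $\sdist_X$ be equal to $\dist_\psi(\cdot,\p X)$ outside $X$ and to $-\dist_\psi(\cdot,\p X)$ in $X$. By \eqref{eq:boundary} for $\psi$-balls, $X\subseteq Y$ implies $\sdist_Y\le\sdist_X$ a.e. Since $S\subseteq E_i\subseteq E_j^c$ for $j\ne i$,
\begin{equation}\label{eq:comp1}
\sigma(\cA',\cE)-\sigma(\cA,\cE)=\sum_{j\ne i}\int_{W\cap A_j}(\sdist_{E_i}-\sdist_{E_j})\,dx\le2\int_W\sdist_S\,dx.
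\end{equation}

For the perimeters we use the standard inequality
\begin{equation}\label{eq:submod}
P_\phi(X\cup Y)+P_\phi(X\cap Y)\le P_\phi(X)+P_\phi(Y).
\end{equation}
With $Y^c$ in place of $Y$ it reads $P_\phi(X\setminus Y)+P_\phi(Y\setminus X)\le P_\phi(X)+P_\phi(Y)$. Remove the sets $A_j$, $j\ne i$, from $F$ one at a time, and apply this last inequality with $X=A_j$ and $Y$ the part of $F$ that is still left. The phases are disjoint, so $X\setminus Y=A_j\setminus F$ each time, and the sum telescopes to
\[
\sum_{j\ne i}P_\phi(A_j\setminus F)+P_\phi(F\cap A_i)\le\sum_{j\ne i}P_\phi(A_j)+P_\phi(F).
\]
Adding \eqref{eq:submod} for $A_i$ and $F$ gives $\Per_\Phi(\cA')-\Per_\Phi(\cA)\le2P_\phi(F)-2P_\phi(F\cap A_i)$. Together with \eqref{eq:comp1}, this shows that
\[
0\le\func(\cA',\cE,\lambda)-\func(\cA,\cE,\lambda)\le2\big(\func_2(F,S,\lambda)-\func_2(F\cap A_i,S,\lambda)\big).\qedhere
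\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:comparison}]
Let $\cL$ and $\{\lambda_h\}$ generate $\cM$ as in \eqref{eq:GMM}. By Lemma \ref{lem:comparison} and induction on $k$, there is a discrete flow $F(\lambda,k)$ of $\func_2$ from $S$ that is contained in the $i$-th phase of $\cL(\lambda,k)$ for all $k$. By Theorem \ref{teo:main}(a) it converges along a subsequence of $\{\lambda_h\}$ to some $L\in GMM(\func_2,S)$, and the inclusion passes to the limit.
\end{proof}

In particular, suppose that $GMM(\func_2,S)$ has a single element $L$, as in the convex situation of \cite[Theorem 1.3(b)]{BCK}. Then $L(t)\subseteq M_i(t)$ for every $\cM\in GMM(\func,\cG)$. So a bounded phase survives at least as long as $L$ does, and for $i=N+1$ all bounded phases have vanished once $L(t)=\R^n$.

\end{document}
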